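\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\area}{\mathbb A}
\newcommand{\Sing}{\mathbb S}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\NN}{\mathcal N}
\newcommand{\Dir}{\mathcal D}
\newcommand{\XX}{\mathcal X}
\newcommand{\Hone}{\mathcal H^1}
\newcommand{\m}{\mathfrak m}
\newcommand{\T}{\mathrm T}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{{\rm Lip}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{An exact formula for the relaxed area of triple junction maps without symmetry}
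\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u$ map a disk to the vertices of a triangle, jumping along three curves that issue from one point. Bellettini, Elshorbagy, Paolini and Scala bounded the $L^1$-relaxed area of the graph of $u$ from above by a Plateau problem for three coupled minimal graphs. A matching lower bound was known only under full symmetry. We replace their bound by the minimum of a convex functional of one periodic function, which is never larger and is sometimes strictly smaller. We show that it gives the exact relaxed area in two situations: for every triangle, if the jump consists of three radii forming angles of at least $110^\circ$, and for arbitrary jump curves, if the triangle is small enough. In the first situation the two bounds coincide, so the equality expected by those authors for nearly equilateral triangles holds for all triangles. Examples show that neither bound is always sharp.
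\end{abstract}

\noindent{\bf Key words:} relaxation, area functional, triple junction, minimal surfaces, support function.

\smallskip
\noindent{\bf AMS (MOS) subject classification:} 49J45, 49Q05, 49Q20.

\section{Introduction}
The graph of a Lipschitz map $v$ from an open set $\Omega\subset\R^2$ to $\R^2$ has area
$$\area(v,\Omega)=\int_\Omega\sqrt{1+|\nabla v|^2+(\det\nabla v)^2}\,dx.$$
For $u\in L^1(\Omega;\R^2)$ one considers the relaxed area
$$\A(u,\Omega):=\inf\Big\{\liminf_{n\to\infty}\area(v_n,\Omega):\ v_n\in\Lip(\Omega;\R^2),\ v_n\to u\text{ in }L^1\Big\}.$$
Confirming a conjecture of De Giorgi, Acerbi and Dal Maso \cite{AD} showed that $\A(u,\cdot)$ need not be subadditive. One of their examples is the symmetric triple junction map, which sends three equal sectors of a disk to the vertices of an equilateral triangle. Bellettini and Paolini \cite{BP} bounded its relaxed area from above, and Scala \cite{Sc} proved by symmetrization that their bound is sharp. The other example, the vortex map, is treated in \cite{BES}. The recent paper \cite{MS} lists these two as the only nontrivial maps whose relaxed area is known. Upper bounds for general three-valued maps with equilateral target are given in \cite{SS}. Relaxation under strict $BV$ convergence leads to a different functional, see \cite{BCS}.

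We work in the setting of Bellettini, Elshorbagy, Paolini and Scala \cite{BEPS}. An open disk $D$ is divided into regions $E_1,E_2,E_3$ by three embedded curves $C_{ij}$, $ij\in\{12,23,31\}$, of length $r_{ij}$ and of class $C^2$ up to their endpoints. The curves leave a point $Q\in D$ in distinct directions, are otherwise disjoint, and reach $\partial D$ transversely. Let $\T$ be a nondegenerate triangle with vertices $\alpha=(\alpha_1,\alpha_2,\alpha_3)$ and sides $\ell_{ij}=|\alpha_i-\alpha_j|$, and let
\begin{equation}\label{eq:u}
u:=\alpha_i\quad\text{in }E_i,\qquad i=1,2,3.
\end{equation}
The main theorem of \cite{BEPS} is the estimate
\begin{equation}\label{eq:BEPS}
\A(u,D)\le|D|+\min_{\Gamma\in X}\G(\Gamma).
\end{equation}
Here a \emph{connection} $\Gamma\in X$ consists of three curves $\Gamma_i\subset\T$ joining the $\alpha_i$ to a common point, such that $\Gamma_i\cup\Gamma_j$ is the generalized graph of a $BV$ function $\varphi_{ij}$ over the side $\overline{\alpha_i\alpha_j}$. If the $\varphi_{ij}$ are Lipschitz one writes $\Gamma\in X_\Lip$. The number $\G(\Gamma)$ is the sum over $ij$ of the least area of a graph over $[0,\ell_{ij}]\times[0,r_{ij}]$ with datum $\varphi_{ij}$ on the bottom side, zero on the lateral sides, and no condition on the top. No lower bound is proved in \cite{BEPS}. Its authors expected equality in \eqref{eq:BEPS} when the $E_i$ are equal sectors and $\T$ is close to equilateral, and asked what happens without the graph condition on $\Gamma$.

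To state our result, put $e_\theta=(\cos\theta,\sin\theta)$ and $\hat q(\theta)=q\cdot e_\theta$ for $q\in\R^2$. Let $\mathcal P$ be the space of functions
\begin{equation}\label{eq:N}
p(\theta)=\re\sum_{n\ge1\text{ odd}}c_ne^{\ii n\theta}\qquad\text{with}\qquad\NN(p):=\frac\pi4\sum_n\Big(n-\frac1n\Big)|c_n|^2<\infty.
\end{equation}
With the weights $\omega_i:=\frac12(r_{ij}+r_{ik})$, where $\{i,j,k\}=\{1,2,3\}$ and $r_{ji}=r_{ij}$, define
\begin{equation}\label{eq:F}
\F_\alpha(p):=\NN(p)+\sum_{i=1}^3\omega_i\int_0^\pi|p-\hat\alpha_i|\,d\theta,\qquad\m=\m(\alpha):=\min_{\mathcal P}\F_\alpha .
\end{equation}
This is a convex problem. On the functions $p=\hat q$ it reduces to the weighted Fermat problem for $\T$.

\begin{Theorem}\label{thm:main}
For every map $u$ as in \eqref{eq:u},
\begin{equation}\label{eq:main}
\A(u,D)\le|D|+\m\le|D|+\min_X\G .
\end{equation}
Moreover
\begin{equation}\label{eq:exact}
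\A(u,D)=|D|+\m
\end{equation}
in each of the following cases.
\begin{itemize}
\item[(a)] The curves $C_{ij}$ are radii of $D$ forming angles larger than $\arccos(-\frac13)\approx109.47^\circ$, and $\T$ is arbitrary. In this case \eqref{eq:BEPS} is also an equality.
\item[(b)] The curves $C_{ij}$ are arbitrary and $\diam\T\le\ell_0$, where $\ell_0>0$ depends only on $E_1,E_2,E_3$.
\end{itemize}
Each inequality in \eqref{eq:main} is strict for some $u$ whose jump consists of three segments.
\end{Theorem}

Part (a) contains the lower bound of \cite{Sc} and the equality expected in \cite{BEPS}. The constant $\m$ also has an exact meaning for all $u$. Call a sequence of Lipschitz maps $v_n\to u$ \emph{concentrated} if on every compact subset of each open region $E_i$ one has $v_n=u$ for large $n$. The sequences of \cite{BP,BEPS} are of this kind.

\begin{Theorem}\label{thm:conc}
For every map $u$ as in \eqref{eq:u}, the infimum of $\liminf_n\area(v_n,D)$ over concentrated sequences is $|D|+\m$.
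\end{Theorem}

Formula \eqref{eq:exact} can fail when $Q$ is close to $\partial D$, because of the interaction with the boundary observed in \cite{AD,Sc}. We do not compute $\A(u,D)$ in that regime. We also leave open whether (a) holds for radii forming arbitrary angles.

The function $p$ in \eqref{eq:F} is the support function of a curvilinear triangle with concave sides, namely the part of $\T$ covered by the approximating maps. The difficulty in the lower bound is that a general sequence may carry thin walls inside the regions $E_i$, cutting $\{v_n=\alpha_i\}$ into many pieces. We first shrink $\T$ until one piece dominates. Then we show that the walls around the other pieces cost at least as much as they save.

Several ingredients are classical. The description of nonconvex curves and minimal surfaces by support functions is the theory of hedgehogs \cite{LLR,RT}. The univalence statement in Lemma \ref{lem:Z} is of a type known from \cite{Sh,BH}, and the use of the conjugate function of a minimal graph goes back to \cite{JS}. In Section \ref{sec:small} we use the tower construction of Papakyriakopoulos \cite{Pa}. The recovery sequence follows the scheme of \cite{BP,BEPS}.

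The paper is organized as follows. Section \ref{sec:prel} deals with support functions, and Section \ref{sec:F} describes the minimizer of $\F_\alpha$. The upper bound is proved in Section \ref{sec:upper} and the lower bounds in Section \ref{sec:lower}. In Section \ref{sec:G} we compare $\m$ with $\min\G$ and give the examples.

\section{Some preliminaries}\label{sec:prel}
We identify $\R^2$ with $\mathbb C$ and write $e_\theta^\perp=\ii e_\theta$. The unit disk is $B$. Its quotient $B/\pm$ by $z\mapsto-z$ is a disk with coordinate $z^2$. We write $\Dir(f)=\frac12\int|\nabla f|^2$. Sums over $ij$ run over $\{12,23,31\}$. A \emph{tripod} is a metric tree made of three segments with a common endpoint.

\subsection{Support functions and minimal surfaces}
For a Lipschitz function $p\in\mathcal P$ put
$$y:=p\,e_\theta+p'e_\theta^\perp,\qquad\mu:=p+p''.$$
Then $y$ is $\pi$-periodic and $y'=\mu\,e_\theta^\perp$. On $B$ define
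\begin{equation}\label{eq:HY}
H=t+\ii\psi:=-\sum_n\Big(n-\frac1n\Big)c_nz^n,\qquad
Y:=\frac12\sum_n\big((1-n)c_nz^{n+1}+(1+n)\bar c_n\bar z^{\,n-1}\big).
\end{equation}
The map $Y$ is the harmonic extension of $y$ and is even, while $H$ is odd. On $\partial B$ we have $\psi'=\mu$. Since $2\,dY=z\,dH-\bar z^{-1}d\bar H$, at the point $z=e^{-s}e_\theta$ we get
\begin{equation}\label{eq:dY}
dY=-\sinh s\;e_\theta\,dt+\cosh s\;e_\theta^\perp\,d\psi .
\end{equation}
Thus $(Y,t)$ is a conformally parametrized minimal surface with area element $\cosh^2s\,|H'|^2$. Integration of the power series gives
\begin{equation}\label{eq:energy}
\NN(p)=\int_{B/\pm}\sinh^2s\,|H'|^2=\Dir(Y)-\Dir(\psi),
\end{equation}
the energies being taken over $B/\pm$, and
\begin{equation}\label{eq:polar}
\NN(\tilde p)=\NN(p)-\int_0^\pi t\,(\tilde p-p)\,d\theta+\NN(\tilde p-p)\qquad\text{for all }\tilde p\in\mathcal P.
\end{equation}

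\subsection{Pseudo-triangles}
\begin{Definition}[\textbf{Triangular functions}]
We call $p$ \emph{triangular}, with directions $\theta_1<\theta_2<\theta_3<\theta_4:=\theta_1+\pi$, if $\mu$ is a finite measure without atoms at the $\theta_i$, whose restrictions to the three intervals $(\theta_i,\theta_{i+1})$ are nonzero and have signs $+,-,+$. The points $q_i:=y(\theta_i)$ are the \emph{corners} of $p$.
\end{Definition}

Let $p$ be triangular. After its jumps are filled with segments, $y$ describes three convex arcs joining the corners. Denote their lengths by $L_{ij}$. We have
\begin{equation}\label{eq:signs}
(-1)^{i-1}(p-\hat q_i)\ge0\qquad\text{on }[\theta_i,\theta_i+\pi].
\end{equation}
Indeed, $g=p-\hat q_1$ solves $g+g''=\mu$, and $g=g'=0$ at $\theta_1$ and $\theta_4$. Variation of constants gives $g\ge0$ on the first and third intervals. The maximum principle then gives $g\ge0$ on the second, which is shorter than $\pi$. The other indices are analogous. Integrating the same equation, we find
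\begin{equation}\label{eq:lambda}
\lambda_i:=\frac12\int_0^\pi|p-\hat q_i|\,d\theta=(-1)^i\psi(\theta_i)>0,\qquad\lambda_i+\lambda_j=L_{ij}.
\end{equation}
In particular
\begin{equation}\label{eq:Fq}
\F_q(p)=\NN(p)+\sum r_{ij}L_{ij}.
\end{equation}

Since $(y(\theta)-q_i)\cdot e_{\theta_i}=-\int_{\theta_i}^\theta\sin(\phi-\theta_i)\,d\mu(\phi)$, the line through $q_i$ normal to $e_{\theta_i}$ strictly separates the two arcs issuing from $q_i$. So the convex hulls of the arcs, which we call caps, meet only at the corners. By \eqref{eq:signs}, each cap lies on the same side of its chord as the opposite corner. The arcs therefore bound a closed Jordan domain $Z$, the closure of the triangle $q_1q_2q_3$ with the caps removed. We call $Z$ the \emph{pseudo-triangle} of $p$.

A convex arc turning by at most $\pi/2$ is at most $\sqrt2$ times as long as its chord. Replacing the parts of a segment which cross a cap by boundary arcs, we see that the intrinsic distance $d_Z$ of $Z$ satisfies
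\begin{equation}\label{eq:distortion}
d_Z(x,x')\le\sqrt2\,|x-x'|\qquad\text{if }\theta_{i+1}-\theta_i\le\pi/2\text{ for }i=1,2,3.
\end{equation}

\begin{Lemma}\label{lem:Z}
Let $p$ be triangular, and let $\mathbb Y$ be the tripod with ends $o_i$ and legs of length $\lambda_i$. Then $Y$ is a diffeomorphism of $B/\pm$ onto the interior of $Z$. Regard $\rho:=1/\cosh s$ as a function on $Z$. Then
\begin{equation}\label{eq:inta}
\int_Z\sqrt{1-\rho^2}=\NN(p).
\end{equation}
Moreover there is a continuous map $\Psi:Z\to\mathbb Y$, locally Lipschitz in the interior with $|\nabla\Psi|=\rho$, which sends the arc from $q_i$ to $q_j$ by arc length onto the path from $o_i$ to $o_j$. It satisfies $\Dir(\Psi\circ Y)=\Dir(\psi)$.
\end{Lemma}
\begin{proof}
The measure $\mu$ annihilates $\cos$ and $\sin$, and
$$\frac{H'(z)}{z^2}=\frac1\pi\int_0^{2\pi}\frac{e^{-3\ii\phi}}{1-z^2e^{-2\ii\phi}}\,d\mu(\phi).$$
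The real and imaginary parts of this kernel, together with $\cos$ and $\sin$, are linearly independent. Hence they span the four-dimensional space of functions $S(\phi)/|1-z^2e^{-2\ii\phi}|^2$, where $S$ is a real trigonometric polynomial with frequencies $1$ and $3$. For $S=\prod_{i=1}^3\sin(\phi-\theta_i)$ the measure $S\mu$ is nonzero and has one sign. Therefore $H'/z^2$ has no zeros in $B$.

By \eqref{eq:dY}, the Jacobian of $Y$ in the variable $z^2$ has modulus $(1-|z|^4)|H'/z^2|^2/16>0$. At a point of $\partial B$, the cluster values of $(Y,\psi)$ are the convex combinations of its one-sided boundary limits. In particular those of $Y$ lie on $\partial Z$. Being bounded and open, $Y$ takes values in the interior of $Z$. It is a proper local diffeomorphism onto this simply connected set, hence a diffeomorphism. Since $\sqrt{1-\rho^2}=\tanh s$, \eqref{eq:inta} follows from \eqref{eq:dY} and \eqref{eq:energy}.

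The function $|\psi|\circ Y^{-1}$ extends continuously to $Z$, and its gradient has norm $\rho$ by \eqref{eq:dY}. By \eqref{eq:lambda} it vanishes at exactly one point of each boundary arc. Each of its nodal domains reaches a boundary point where it is positive, so there are at most three of them. On the other hand $\psi$ vanishes to order three at $0$, and by the maximum principle the six sectors at $0$ belong to different nodal domains in $B$. So there are exactly three nodal domains in $Z$, one for each corner. On the domain of $q_i$, let $\Psi$ be the point of the $i$-th leg at distance $|\psi|$ from the centre.
\end{proof}

\section{The functional $\F$}\label{sec:F}
Let $p_\T(\theta)$ be the median of the three numbers $\hat\alpha_i(\theta)$, and let $r_0=\min r_{ij}$. For every $x\in\R$,
\begin{equation}\label{eq:median}
\sum_i\omega_i|x-\hat\alpha_i|=\frac12\sum r_{ij}\big(|x-\hat\alpha_i|+|x-\hat\alpha_j|\big)\ge\frac12\sum r_{ij}|\hat\alpha_i-\hat\alpha_j|+r_0|x-p_\T|,
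\end{equation}
with equality at $x=p_\T$. Hence
\begin{equation}\label{eq:crude}
\sum r_{ij}\ell_{ij}\le\m\le\sum r_{ij}\ell_{ij}+\NN(p_\T).
\end{equation}
The number $\m$ makes sense for collinear $\alpha_i$ too, and then equals $\sum r_{ij}\ell_{ij}$. It is Lipschitz in $\alpha$. It is concave, hence continuous, in $(r_{ij})\in(0,\infty)^3$.

\subsection{Harmonic maps on hexagons}
A \emph{hexagon} is a closed conformal disk whose boundary is divided into six consecutive arcs $J_1,K_{12},J_2,K_{23},J_3,K_{31}$. We identify hexagons related by a conformal or anticonformal map preserving the labels. They form a three-dimensional manifold $\mathcal M$, parametrized by cross-ratios.

Given $\alpha$, let $Y$ minimize $\Dir$ under the conditions $Y=\alpha_i$ on $J_i$. Its \emph{fluxes} are
\begin{equation}\label{eq:flux}
f_i:=\int_{J_i}\partial_\nu Y=\sum_{j\ne i}\kappa_{ij}(\alpha_i-\alpha_j).
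\end{equation}
Here $\kappa_{ij}=-\int\nabla b_i\cdot\nabla b_j>0$, and $b_i$ is the scalar minimizer equal to $1$ on $J_i$ and to $0$ on the other two arcs $J_j$. Consequently, on a given hexagon, any three vectors with zero sum are the fluxes of some $\alpha$.

\begin{Lemma}\label{lem:hex}
Let the $\alpha_i$ be noncollinear. Up to relabelling, the hexagon can be identified with $\bar B/\pm$ so that $J_1,K_{12},\dots,K_{31}$ are consecutive intervals of angles of total length $\pi$, and the following hold.
\begin{itemize}
\item[(i)] $Y$ is given by \eqref{eq:HY} for a triangular $p$ with corners $\alpha_i$. Any interior points $\theta_i\in J_i$ can serve as directions.
\item[(ii)] $H$ is continuous on $\bar B$. Inside $J_i$ it is analytic, $\partial_\nu t=0$ and $(-1)^{i-1}t'>0$. On $K_{12},K_{23},K_{31}$ the function $t$ takes constant values $t_{12},-t_{23},t_{31}$, with \emph{heights} $t_{ij}>0$.
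\item[(iii)] The set $\{t>0\}$ has three components $\Omega_{ij}$, and $H$ maps $\Omega_{ij}$ conformally onto the rectangle $R_{ij}:=(0,t_{ij})\times(-\lambda_i,\lambda_j)$.
\item[(iv)] $f_i=-\int_{J_i}e_\theta^\perp\,t'\,d\theta$. If $f_i\cdot f_j\le0$ for all $i\neq j$, then $d_Z(x,x')\le\sqrt2\,|x-x'|$ on $Z$.
\end{itemize}
\end{Lemma}
\begin{proof}
Realize the hexagon as a half-plane with coordinate $w$, with $\infty$ inside $K_{31}$. Let $P$ be the monic sextic vanishing at the six vertices. If $A$ is a real polynomial of degree at most one, then $\re\int A\,dw/\sqrt P$ has finite energy, is constant on each $J_i$, and has zero normal derivative on each $K_{ij}$. By counting dimensions, these functions and the constants give all scalar minimizers.

Hence $Y_w=A/\sqrt P$ and $\overline{Y_{\bar w}}=A^*/\sqrt P$, where now $A$ is complex and $A^*$ has the conjugate coefficients. They are not proportional, as the $\alpha_i$ are noncollinear. So $\zeta=-A/A^*$ is a M\"obius map sending the real line to the unit circle. Passing to the other half-plane if necessary, we use $\zeta\in B$ as coordinate. Then
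$$Y_\zeta=-\zeta\,\overline{Y_{\bar\zeta}},\qquad\overline{Y_{\bar\zeta}}=c\prod_{k=1}^6(1-\zeta/\zeta_k)^{-1/2},$$
where the $\zeta_k$ are the vertices and $c\ne0$. With $\zeta=z^2$, this says that $Y$ has the form \eqref{eq:HY} with
$$H'(z)=-4c\,z^2\prod_{k=1}^6(1-z^2/\zeta_k)^{-1/2}.$$
On $\partial B$ we have $zH'=\mu-\ii t'$. The argument of this function is constant on each arc and increases by $\pi/2$ at each vertex. Moreover $\mu=0$ on $J_i$, where $y$ is constant. This proves (i) and (ii), except for the sign of the heights.

On $\partial B$ the function $t$ is odd and orthogonal to $\cos$ and $\sin$, so it changes sign at least six times. Thus it changes sign on each $J_i$, and the heights are positive. As in Lemma \ref{lem:Z}, $t$ has exactly six nodal domains. They are separated by six arcs from $0$ to $\partial B$, along which $\psi$ is strictly monotone. Hence $H$ maps $\partial\Omega_{ij}$ bijectively onto $\partial R_{ij}$, and (iii) follows from the argument principle.

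On $J_i$, \eqref{eq:dY} and the Cauchy--Riemann equations give $\partial_\nu Y=-e_\theta^\perp t'$. This yields the formula in (iv), and shows that $f_i=(-1)^i|f_i|e_{\theta_i}^\perp\ne0$ for some interior point $\theta_i\in J_i$. With indices of fluxes taken modulo three,
$$f_i\cdot f_{i+1}=-|f_i||f_{i+1}|\cos(\theta_{i+1}-\theta_i).$$
Now apply \eqref{eq:distortion}.
\end{proof}

\subsection{Existence and structure of minimizers}
\begin{Proposition}[\textbf{The optimal hexagon}]\label{prop:min}
For every nondegenerate $\T$ and all $r_{ij}>0$ there is a hexagon with heights $t_{ij}=r_{ij}$. Its function $p$ minimizes $\F_\alpha$, and
\begin{equation}\label{eq:marea}
\m=\NN(p)+\sum r_{ij}L_{ij}=\int_{B/\pm}\cosh^2s\,|H'|^2=\Dir(Y)+\Dir(t).
\end{equation}
On $\partial B$ one can write $t=t_1+t_2+t_3$ with $|t_i|\le\omega_i$, in such a way that for all $\tilde p\in\mathcal P$ and all $q\in(\R^2)^3$
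\begin{gather}
\NN(\tilde p)+\sum_i\int_0^\pi t_i\,(\tilde p-\hat\alpha_i)\,d\theta=\m+\NN(\tilde p-p),\label{eq:dual}\\
\F_q(\tilde p)\ge\m(\alpha)+\sum_if_i\cdot(q_i-\alpha_i).\label{eq:subgrad}
\end{gather}
\end{Proposition}
\begin{proof}
{\it Step 1.} Suppose that a hexagon has heights $r_{ij}$. The variation of $t$ on $J_i$ is $2\omega_i$. Define $t_i$ by $t_i(\theta+\pi)=-t_i(\theta)$, $t_i'=t'$ on $J_i$, and $t_i'=0$ on the other five arcs. Then $t=\sum t_i$ and $|t_i|\le\omega_i$. By \eqref{eq:signs}, and since $p=\hat\alpha_i$ on $J_i$,
$$t_i(p-\hat\alpha_i)=\omega_i|p-\hat\alpha_i|.$$
Thus \eqref{eq:polar} gives \eqref{eq:dual} with $\F_\alpha(p)$ in place of $\m$. It follows that $p$ is a minimizer, and that any minimizer $\tilde p$ has $\NN(\tilde p-p)=0$. Integration by parts gives $f_i=-\int_0^\pi t_ie_\theta\,d\theta$, so \eqref{eq:dual} implies \eqref{eq:subgrad}. Finally \eqref{eq:marea} follows from \eqref{eq:Fq}, \eqref{eq:energy} and Lemma \ref{lem:hex}(iii).

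{\it Step 2.} Fix $\alpha$. The height map $\mathcal M\to(0,\infty)^3$ is continuous, because $t_{ij}+t_{ik}=\int_{J_i}|\partial_\nu Y|$. It is injective, because by Step 1 the heights determine $H$, hence $Y$ and the six arcs. By invariance of domain its image is open.

Suppose now that the heights stay in a compact subset of $(0,\infty)^3$. By \eqref{eq:marea}, the energies of $Y$ and of the functions $|t|1_{\pm\Omega_{ij}}$ are bounded. Given two nonadjacent arcs of the hexagon, one of these four functions is constant on both, with values at distance at least $\min_{ij}\min\{\ell_{ij},t_{ij}\}$. So the extremal distance between nonadjacent arcs is bounded below. Hence no quadrilateral formed by four of the six vertices degenerates, and the hexagons stay in a compact subset of $\mathcal M$. The image is therefore also closed, and equals $(0,\infty)^3$.
\end{proof}

For the optimal hexagon we call $\sigma_{ij}:=\kappa_{ij}\ell_{ij}$ the \emph{tensions}. By \eqref{eq:subgrad} and \eqref{eq:flux}, along a smooth path $\alpha(h)$ of nondegenerate triangles,
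\begin{equation}\label{eq:deriv}
\frac{d}{dh}\m(\alpha(h))=\sum\sigma_{ij}\frac{d\ell_{ij}}{dh}\qquad\text{for a.e. }h.
\end{equation}
We also set $V_{ij}:=Y\circ H^{-1}$ on $\bar R_{ij}$. This map equals $\alpha_i$ for $\psi=-\lambda_i$ and $\alpha_j$ for $\psi=\lambda_j$.

\begin{Lemma}[\textbf{Estimates of the tensions}]\label{lem:tension}
The optimal hexagon has the following properties.
\begin{itemize}
\item[(i)] If all $r_{ij}$ equal $r$, then $\sigma_{ij}\le2r$ and $f_i\cdot f_j<0$ for $i\ne j$.
\item[(ii)] In general, $\sigma_{ij}\le r_{ij}+2\diam\T$.
\end{itemize}
\end{Lemma}
\begin{proof}
(i) By Lemma \ref{lem:hex}(iv), $2r\cos(|J_i|/2)\le|f_i|\le2r$. Since $|J_i|+|J_j|<\pi$,
$$|f_i|^2+|f_j|^2>4r^2\ge|f_k|^2=|f_i+f_j|^2,$$
so $f_i\cdot f_j<0$. The angle of $\T$ is acute at one end of the side $\overline{\alpha_i\alpha_j}$, say at $\alpha_i$. Then \eqref{eq:flux} gives $\sigma_{ij}\le|f_i|\le2r$.

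(ii) On $R_{ij}$ subtract from $V_{ij}$ the affine function of $\psi$ with the same values at $\psi=-\lambda_i$ and $\psi=\lambda_j$. Call the remainder $W$. Its components are orthogonal, in the Dirichlet product, to affine functions of $\psi$. By \eqref{eq:energy}, \eqref{eq:marea} and \eqref{eq:crude},
$$\int|\nabla W|^2=2\NN(p)+\sum r_{ij}\Big(L_{ij}-\frac{\ell_{ij}^2}{L_{ij}}\Big)\le2\Big(\m-\sum r_{ij}\ell_{ij}\Big)\le2\NN(p_\T).$$
The function $b_i$ is the $i$-th barycentric coordinate of $Y$, and this coordinate has slope $\ell_{jk}/(2|\T|)$. The same orthogonal decomposition, applied to $\kappa_{ij}$, therefore gives
$$\sigma_{ij}\le\frac{r_{ij}\ell_{ij}}{L_{ij}}+\frac{\ell_{12}\ell_{23}\ell_{31}}{4|\T|^2}\int|\nabla W|^2\le r_{ij}+\frac{\ell_{23}\,\NN(p_\T)}{|\T|\sin\gamma}.$$
Here we label the vertices so that the largest angle is at $\alpha_1$, and $\gamma\le2\pi/3$ is the exterior angle there.

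Modulo $\pi$, the function $g=p_\T-\hat\alpha_1$ is supported in an interval of length $\gamma$. So $\|g\|\le\frac\gamma\pi\|g'\|$ in $L^2(0,\pi)$. The measure $g+g''$ consists of atoms $\pm\ell_{ij}$ at the normals to the sides, and integration by parts gives $\|g'\|^2-\|g\|^2=2|\T|$. Hence
$$\NN(p_\T)=\NN(g)\le\tfrac12\|g\|\,\|g'\|\le\frac{\gamma/\pi}{1-\gamma^2/\pi^2}\,|\T|\le2|\T|\sin\gamma,$$
and (ii) follows.
\end{proof}

\section{The minimum of $\F$ as an upper bound}\label{sec:upper}
\begin{Proposition}\label{prop:upper}
For every $\eta>0$ there is a concentrated sequence $u^\eps\to u$ with $\lim\area(u^\eps,D)\le|D|+\m+\eta$. In particular $\A(u,D)\le|D|+\m$.
\end{Proposition}
\begin{proof}
{\it Step 1. The profiles.} By \eqref{eq:dY} and \eqref{eq:marea},
\begin{equation}\label{eq:profiles}
\sum\int_{R_{ij}}\sqrt{|\partial_\psi V_{ij}|^2+(\det\nabla V_{ij})^2}\,dt\,d\psi=\m .
\end{equation}
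The maps $V_{ij}$ are continuous, belong to $W^{1,2}$, and are Lipschitz away from $(t,\psi)=0$. Multiply $V_{ij}-Y(0)$ by a radial cutoff in $(t,\psi)$, the same for all $ij$, which vanishes near $0$. As the cutoff is scaled down, the new maps converge in $W^{1,2}$. So we may assume that the $V_{ij}$ are Lipschitz, at the price of an error at most $\eta$ in \eqref{eq:profiles}.

Since $Y$ is even and $H$ is odd, $V_{ij}(0,-x)=V_{ki}(0,x)$ for $0\le x\le\lambda_i$. The three traces on $\{t=0\}$ thus define a single Lipschitz map $\gamma:\mathbb Y\to\R^2$.

{\it Step 2. Definition of $u^\eps$ away from $Q$.} Prolong $C_{ij}$ slightly beyond $\partial D$. Let $(\tau,d)$ be tubular coordinates, where $\tau$ is the arc length from $Q$ and $d$ is the signed distance, positive in $E_j$. Fix $M$ so large that, outside $B_{M\eps}(Q)$, the three strips $\{|d|<\eps\}$ are at least $\eps$ apart for small $\eps$. On these parts of the strips put
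$$u^\eps:=V_{ij}\Big(\min\{(\tau-2M\eps)^+,r_{ij}\},\ -\lambda_i+L_{ij}\frac{d+\eps}{2\eps}\Big).$$
In the rest of $D\setminus B_{M\eps}(Q)$ put $u^\eps:=u$. We have $|\nabla d|=1$, $\nabla\tau\perp\nabla d$ and $|\nabla\tau|=1+O(\eps)$. A change of variables shows that the area over the strips tends to the left side of \eqref{eq:profiles}. The area over the rest tends to $|D|$.

{\it Step 3. Definition of $u^\eps$ near $Q$.} On $\partial B_{M\eps}(Q)$ we have $u^\eps=\gamma\circ\phi$, where $\phi$ is $\mathbb Y$-valued with Lipschitz constant $O(1/\eps)$. Extend $\phi$ to the ball one-homogeneously, using the dilations of $\mathbb Y$ about its centre, and put $u^\eps:=\gamma\circ\phi$. In the ball $|\nabla u^\eps|=O(1/\eps)$. Also $\det\nabla u^\eps=0$ a.e., because the image is a null set. So the ball contributes $O(\eps)$. The maps $u^\eps$ are Lipschitz and uniformly bounded, and have the required properties.
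\end{proof}

\section{The minimum of $\F$ as a lower bound}\label{sec:lower}
\subsection{Two reductions}
Put $\Sing(v):=\int_D\sqrt{|\nabla v|^2+(\det\nabla v)^2}$. Since $\nabla v=0$ a.e.\ on $\{v=u\}$,
\begin{equation}\label{eq:AS}
\area(v,D)\ge|D|+\Sing(v)-|\{v\ne u\}|.
\end{equation}
By Kirszbraun's theorem, for every $\eta>0$ there is a $(1+\eta)$-Lipschitz map $\Phi^\eta$ of the plane which equals $\alpha_i$ near $\alpha_i$, for $i=1,2,3$. Composition with $\Phi^\eta$ multiplies $\area$ and $\Sing$ by at most $(1+\eta)^2$. A diagonal argument gives Lipschitz maps $v_n$ with
\begin{equation}\label{eq:vn}
|\{v_n\ne u\}|\to0,\qquad\limsup_n\Sing(v_n)\le\A(u,D)-|D|.
\end{equation}

Let $E_i'\subset E_i$ and $S_{ij}\subset D$ be six pairwise disjoint open sets. We say that a Lipschitz map $v$ has \emph{crossings of sizes $r_{ij}'$} if, for each $ij$, there is a family of arcs $c$ running in $S_{ij}$ from $\partial E_i'$ to $\partial E_j'$, with $v=\alpha_i$ and $v=\alpha_j$ at their ends, and a measure $\nu_{ij}$ of mass $r_{ij}'$ on this family such that
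\begin{equation}\label{eq:cross}
\int\Big(\int_cg\,d\Hone\Big)d\nu_{ij}(c)\le\int_{S_{ij}}g\,dx\qquad\text{for all Borel }g\ge0.
\end{equation}
In this case $\Sing(v)\ge\sum r_{ij}'\ell_{ij}$.

\emph{In the rest of this section $\F$, $\m$, the weights, the fluxes and the tensions are computed with the lengths $r_{ij}'$, except in the statements of Propositions \ref{prop:radial} and \ref{prop:small}.} We shall prove $\Sing(v)\ge\m$ for $v=v_n$, with $n$ large along a subsequence and with $r'_{ij}$ arbitrarily close to $r_{ij}$. This suffices, by the continuity of $\m$.

The second reduction moves a vertex. Let $\bar h=\frac12(\ell_{12}+\ell_{31}-\ell_{23})$. For $0\le h\le\bar h$, let $\alpha_1(h)\in\T$ be the point at distances $\ell_{12}-h$ and $\ell_{31}-h$ from $\alpha_2$ and $\alpha_3$. The triangle $\alpha(h)=(\alpha_1(h),\alpha_2,\alpha_3)$ degenerates exactly at $h=\bar h$. Consider the $1$-Lipschitz function
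$$\chi(y):=\max\{\ell_{12}-|y-\alpha_2|,\ \ell_{31}-|y-\alpha_3|\}.$$
It vanishes at $\alpha_1$ and exceeds $\bar h$ at $\alpha_2$ and $\alpha_3$. The map which sends $\{\chi\le h\}$ to $\alpha_1(h)$ and fixes $\alpha_2,\alpha_3$ is $1$-Lipschitz. Let $\Phi_h$ be a $1$-Lipschitz extension of it to $\R^2$. If $v$ has crossings for $\alpha$, then $\Phi_h\circ v$ has the same crossings for $\alpha(h)$.

\begin{Lemma}[\textbf{Moving a vertex}]\label{lem:move}
Let $v$ have crossings of sizes $r_{ij}'$. Let $\Lambda\ge0$ and $h_0\in[0,\bar h]$. Suppose that $\sigma_{12}+\sigma_{31}\le r'_{12}+r'_{31}+\Lambda$ for all the triangles $\alpha(h)$, $h<\bar h$, and that
$$\Hone(E_1'\cap\{\chi\circ v=h\})\ge\Lambda\qquad\text{for a.e. }h\in(0,h_0).$$
If $h_0=\bar h$, then $\Sing(v)\ge\m(\alpha)$. Otherwise, for $h\ge h_0$ tending to $h_0$,
$$\Sing(\Phi_h\circ v)-\m(\alpha(h))\le\Sing(v)-\m(\alpha)+o(1).$$
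\end{Lemma}
\begin{proof}
By \eqref{eq:cross} and the coarea formula, for a.e.\ $h\in(0,\bar h)$ the level set $\{\chi\circ v=h\}$ has length at least $r_{12}'$ in $S_{12}$ and at least $r_{31}'$ in $S_{31}$. Composition with $\Phi_h$ does not increase the integrand of $\Sing$, and makes it vanish a.e.\ on $\{\chi\circ v\le h\}$. So for $h\ge h_0$,
$$\Sing(v)-\Sing(\Phi_h\circ v)\ge\int_{\{0<\chi\circ v<h_0\}}|\nabla v|\ge(r_{12}'+r_{31}'+\Lambda)h_0\ge\m(\alpha)-\m(\alpha(h_0)),$$
where the last step is \eqref{eq:deriv}. If $h_0=\bar h$, the triangle $\alpha(h_0)$ is degenerate, and $\m(\alpha(h_0))=\sum r'_{ij}\ell_{ij}(h_0)\le\Sing(\Phi_{h_0}\circ v)$. Otherwise use the continuity of $\m$.
\end{proof}

The lemma can be applied to the three vertices in turn, since each application fixes the other two.

\subsection{Radial jump and arbitrary triangle}
\begin{Proposition}\label{prop:radial}
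In case (a) of Theorem \ref{thm:main}, $\A(u,D)\ge|D|+\m$.
\end{Proposition}
\begin{proof}
Let $D=B_r(0)$ and fix $\eps>0$. By \eqref{eq:vn} and Fubini's theorem we can choose $\varrho\in(r-\eps,r)$ and sectors $E_i'$ of $B_\varrho(0)$, slightly narrower on both sides than $E_i$ and still with angles larger than $\arccos(-\frac13)$, such that
$$\Hone(\partial E_i'\cap\{v\ne\alpha_i\})<\eps$$
for $v=v_n$ and $n$ large along a subsequence. Their angles lie between $\pi/2$ and $\pi$. Let $S_{ij}$ be the thin sectors between them. Arcs of circles centred at $0$ give crossings of equal sizes $r':=\varrho-2\eps$. Call a connected subset of $\overline{E_i'}$ \emph{spanning} if it meets both radii and the circular side.

\smallskip
{\it Step 1. We may assume that $v=\alpha_i$ on a relatively open spanning subset of $\overline{E_i'}$, for $i=1,2,3$.}

Suppose that $h>0$ and that $\{\chi\circ v>h\}$ contains a spanning subset of $\overline{E_1'}$. This subset contains points $x_1,x_2$ on the two radii and $x_0$ on the circular side. As $x_1\cdot x_2\le0$, the perimeter of the triangle $x_0x_1x_2$ is at least
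$$|2x_0-x_1-x_2|+|x_1+x_2|\ge2\varrho.$$
So the lines meeting the subset have Crofton measure at least $2\varrho$. Except for a set of measure $2\eps$, these lines have $v=\alpha_1$ at both their intersections with $\partial E_1'$. They then meet $E_1'\cap\{\chi\circ v=h\}$ at least twice. By Crofton's formula this level set has length at least $2\varrho-2\eps\ge2r'$, for a.e.\ such $h$.

If two closed sets cover a topological triangle, one of them has a component meeting all three sides. This is the continuous form of the fact that the game of Y cannot end in a draw \cite[Section 1.2]{KP}. Hence there is $h_0\in[0,\bar h]$ such that $\{\chi\circ v>h\}$ contains a spanning set for $0<h<h_0$, and $\{\chi\circ v<h\}$ contains one for $h_0<h<\bar h$.

By Lemma \ref{lem:tension}(i), Lemma \ref{lem:move} applies with $\Lambda=2r'$. If $h_0=\bar h$ we are done. Otherwise replace $(v,\alpha)$ by $(\Phi_h\circ v,\alpha(h))$ with $h$ slightly larger than $h_0$; the error is arbitrarily small. Then do the same at $\alpha_2$ and $\alpha_3$.

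\smallskip
{\it Step 2. Choice of a hexagon.} In the spanning set of $\overline{E_i'}$ choose a simple polygonal cross-cut $\beta_i$ joining interior points of the two radii, and a polygonal arc from $\beta_i$ to the circular side. Let $G_i\subset\overline{E_i'}$ be a thin closed neighbourhood of this tree, on which $v=\alpha_i$. Then $\Sigma:=B_\varrho(0)\setminus\bigcup G_i$ is a Jordan domain, with three boundary arcs $J_i:=\partial\Sigma\cap G_i$.

Let $\xi$ be a unit vector field which is parallel to the bisector of $E_i'$ in the part of $E_i'$ between $0$ and $\beta_i$, and is tangent to the circles centred at $0$ elsewhere. From a.e.\ point of the two radii of $E_i'$, a segment or circular arc tangent to $\xi$ leads inside $E_i'$ to $G_i$. These paths do not overlap. They leave the radii at an angle whose sine is at least $\sin(\frac12\arccos(-\frac13))=\sqrt{2/3}$.

Let $\vartheta$ be the $1$-form $\xi^\perp\cdot dx$. For $\delta>0$ give $\Sigma$ the bounded measurable metric
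$$\mathsf g:=\vartheta^2+|dv|^2+\delta|dx|^2.$$
By the measurable Riemann mapping theorem, $(\Sigma,\mathsf g)$ is a hexagon. From now on energies refer to $\mathsf g$. We have $|\vartheta|_{\mathsf g}^2+|dv|_{\mathsf g}^2\le2$, and the area element of $\mathsf g$ is $\sqrt{|\partial_\xi v|^2+(\det\nabla v)^2}+O(\sqrt\delta)$. Therefore
\begin{equation}\label{eq:a1}
\Dir(v)+\frac12\int_\Sigma|\vartheta|_{\mathsf g}^2\,dA_{\mathsf g}\le\Sing(v)+O(\sqrt\delta).
\end{equation}

{\it Step 3. Harmonic replacement with prescribed fluxes.} Let $f_i$ be the fluxes of the \emph{optimal} hexagon for $\alpha$. Choose points $q_i$ such that the minimizer $Y$ on $\Sigma$ with values $q_i$ on $J_i$ has the same fluxes. By Lemma \ref{lem:tension}(i), $f_i\cdot f_j<0$ for $i\ne j$. In particular the $f_i$ span $\R^2$, so the $q_i$ are noncollinear. Let $p$, $Z$ and $\Psi$ be associated with $Y$ by Lemmas \ref{lem:hex} and \ref{lem:Z}, and put
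$$U:=(\Psi\circ Y,\ v-Y):\Sigma\to\mathbb Y\times\R^2,$$
with the Euclidean product metric in the target. Extend $U$ to $G_i$ by its value $(o_i,\alpha_i-q_i)$ on $J_i$. By Green's formula and \eqref{eq:energy},
\begin{equation}\label{eq:a2}
\Dir(v)=\Dir(Y)+\Dir(v-Y)+\sum_if_i\cdot(\alpha_i-q_i)=\NN(p)+\Dir(U)+\sum_if_i\cdot(\alpha_i-q_i).
\end{equation}
Moreover
\begin{equation}\label{eq:a3}
\Dir(U)+\frac12\int_\Sigma|\vartheta|_{\mathsf g}^2\,dA_{\mathsf g}\ge\int_\Sigma|\vartheta\wedge dU|=\int_\Sigma|\partial_\xi U|\,dx.
\end{equation}

Let $\phi_i$ be the distance of the first component of $U$ from $o_i$. At a point $x$ with $v(x)=\alpha_i$, Lemma \ref{lem:hex}(iv) gives
$$\phi_i(x)\le d_Z(Y(x),q_i)\le\sqrt2\,|Y(x)-q_i|=\sqrt2\,\big|(v-Y)(x)-(\alpha_i-q_i)\big|.$$
So $U(x)$ is at distance at least $\sqrt{3/2}\,\phi_i(x)$ from the value of $U$ on $G_i$.

Now consider a crossing with ends $x_i\in\partial E_i'$ and $x_j\in\partial E_j'$. The length of $U$ along it is at least $L_{ij}-\phi_i(x_i)-\phi_j(x_j)$. The length of $U$ along the path of Step 2 from $x_i$ to $G_i$ is at least $\sqrt{3/2}\,\phi_i(x_i)$, and similarly for $x_j$. In Fubini's theorem these paths carry a factor at least $\sqrt{2/3}$, so they make up for the two negative terms. Hence
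$$\int_\Sigma|\partial_\xi U|\,dx\ge r'\sum L_{ij}.$$
Combining this with \eqref{eq:a1}--\eqref{eq:a3}, \eqref{eq:Fq} and \eqref{eq:subgrad},
$$\Sing(v)+O(\sqrt\delta)\ge\F_q(p)+\sum_if_i\cdot(\alpha_i-q_i)\ge\m(\alpha).$$
Let $\delta\to0$ to conclude.
\end{proof}

\subsection{Arbitrary jump and small triangle}\label{sec:small}
We first associate a pseudo-triangle with an arbitrary piecewise affine map.

\begin{Lemma}\label{lem:tower}
Let $D'$ be a closed polygonal disk, let $v:D'\to\T$ be piecewise affine, and let $v(x_i)=\alpha_i$. Then $v=\Pi\circ\tilde v$, where $\tilde v$ is a piecewise affine map onto a finite Euclidean complex $\XX$, and $\Pi:\XX\to\T$ is locally injective and isometric on each simplex. Let $d$ be the length metric of $\XX$ and $a_i=\tilde v(x_i)$. The factorization can be chosen so that there are $p\in\mathcal P$, a continuous $\rho:\XX\to[0,1]$, and pseudometrics $d_\theta\le d$ with $d=\frac12\int_0^\pi d_\theta\,d\theta$, having the following properties.
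\begin{itemize}
\item[(i)] $\int_{D'}\sqrt{|\nabla v|^2+(\det\nabla v)^2}\ge\NN(p)+\int_{D'}\rho(\tilde v)|\nabla v|$.
\item[(ii)] $d_\theta(a_i,a_j)\ge|p-\hat\alpha_i|(\theta)+|p-\hat\alpha_j|(\theta)$ for a.e.\ $\theta$.
\item[(iii)] Let $d_\rho$ be the infimum of $\rho$-weighted lengths of polygonal paths, and put
$$e(\theta):=\max_{ij}\big(d_\theta(a_i,a_j)-|\hat\alpha_i-\hat\alpha_j|\big),\qquad\phi_i(b):=\frac12\int_0^\pi\min\{e(\theta),d_\theta(a_i,b)\}\,d\theta.$$
If $\Pi(b)=\alpha_i$ and $\Pi(b')=\alpha_j$ with $i\ne j$, then
\begin{align}
d_\rho(b,b')&\ge d(a_i,a_j)-\phi_i(b)-\phi_j(b'),\label{eq:loss1}\\
d(a_i,b)&\le2d_\rho(a_i,b)+\phi_i(b).\label{eq:loss2}
\end{align}
\end{itemize}
\end{Lemma}
\begin{proof}
{\it Step 1. The complex.} Triangulate so that $v$ is simplicial. Consider factorizations $v=\Pi\circ\tilde v$, where $\tilde v$ maps $D'$ into a simply connected flat surface $S$ and $\Pi:S\to\R^2$ is a local isometry. The image $\XX=\tilde v(D')$ is a complex with no more vertices than $D'$. Choose a factorization with the largest number of vertices.

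Then $\XX$ is simply connected. Otherwise lift $\tilde v$ to the universal cover of an open regular neighbourhood of $\XX$. By maximality, the projection of the new image onto $\XX$ is bijective on vertices. Being locally injective, it is a homeomorphism. This gives a section of a nontrivial connected covering of $\XX$, which is impossible.

The links of $\XX$ are subsets of a circle of length $2\pi$. So $\XX$ is a CAT(0) space and has unique geodesics \cite[II.4.1 and II.5.6]{BrH}.

\smallskip
{\it Step 2. The pseudo-triangle.} Let $\mathcal T$ be the union of the three geodesics $[a_i,a_j]$. If they have a common point $a$, put $p=\widehat{\Pi(a)}$, $\rho=1$ and $\Delta=\emptyset$.

Otherwise, removing their common initial segments leaves a Jordan polygon with three distinguished corners. It bounds a closed disk $\Delta\subset S$, and $\Delta\subset\XX$ by simple connectivity. At all other vertices the interior angle is at least $\pi$, since the sides are geodesics. By Gauss--Bonnet, the excesses of these angles over $\pi$ and the three corner angles add up to $\pi$. Thus the unoriented tangent line of $\Pi(\partial\Delta)$ turns monotonically through $\pi$, and the sense of travel reverses at the three corners. Up to relabelling, $\Pi(\partial\Delta)$ is therefore the curve $y$ of a triangular $p$. In particular it is a Jordan curve, and by degree $\Pi$ maps $\Delta$ homeomorphically onto the pseudo-triangle $Z$. Transfer $\rho$ and $\Psi$ from Lemma \ref{lem:Z} to $\Delta$, and put $\rho=1$ elsewhere.

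The integrand on the left of (i) is at least $\sqrt{1-\rho(\tilde v)^2}\,|\det\nabla v|+\rho(\tilde v)|\nabla v|$. Since $\tilde v$ covers $\Delta$, (i) follows from the area formula and \eqref{eq:inta}.

Next we show that
\begin{equation}\label{eq:drho}
d_\rho(a_i,a_j)=d(a_i,a_j).
\end{equation}
The map from $\mathcal T$ onto a tripod which is isometric on each of the three geodesics is $1$-Lipschitz for $d$, by the triangle inequality. On $\partial\Delta$ it agrees with $\Psi$. Split a path from $a_i$ to $a_j$ into pieces with ends on $\mathcal T$, each lying either in the interior of $\Delta$ or outside it. The weighted length of each piece is at least the distance in the tripod between the images of its ends. This gives \eqref{eq:drho}.

\smallskip
{\it Step 3. The pseudometrics.} Let $e_\theta$ be normal to no edge. The components of the level sets of $e_\theta\cdot\Pi$ are points or straight segments. Collapsing each to a point gives a finite graph, which is a tree because $\XX$ is simply connected. Measure lengths in this tree by the variation of $e_\theta\cdot\Pi$, and let $d_\theta$ be the pullback of its distance to $\XX$.

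By uniqueness of geodesics, a geodesic meets each collapsed segment in a connected set. So it projects to the tree without backtracking, and $d_\theta$ is the variation of $e_\theta\cdot\Pi$ along the geodesic. Hence $d_\theta\le d=\frac12\int_0^\pi d_\theta\,d\theta$.

Each geodesic $[a_i,a_j]$ meets the level $e_\theta\cdot\Pi=p(\theta)$. This is clear if $\Delta=\emptyset$. Otherwise one side of $Z$ contains $y(\theta)$, and the other two meet this level by \eqref{eq:signs}. This proves (ii).

\smallskip
{\it Step 4. Proof of (iii).} Let $z\in\mathcal T$. In the tree, $z$ lies on the path from $a_i$ to one of the other two points $a_j$. The excess of variation over net increment cannot increase on passing to a subpath. Hence
$$d_\theta(a_i,z)\le|e_\theta\cdot(\Pi(z)-\alpha_i)|+e(\theta)\le d_\theta(b,z)+e(\theta).$$
Also $d_\theta(a_i,z)\le d_\theta(b,z)+d_\theta(a_i,b)$. Integrating the smaller of the two bounds,
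\begin{equation}\label{eq:hit}
d(a_i,z)\le d(b,z)+\phi_i(b).
\end{equation}
The points $b,b'$ are not interior to $\Delta$, since they lie over vertices of $\T$. So $\rho=1$ along a path starting from either of them, until it first meets $\mathcal T$.

If a path from $b$ to $b'$ meets $\mathcal T$, apply \eqref{eq:hit} at its first and last points on $\mathcal T$, and use \eqref{eq:drho}. This bounds its weighted length below by the right side of \eqref{eq:loss1}. If it misses $\mathcal T$, its weighted length is at least $d(b,b')$, and it suffices to integrate
$$d_\theta(a_i,a_j)-d_\theta(b,b')\le\min\{e(\theta),\ d_\theta(a_i,b)+d_\theta(a_j,b')\}.$$
Finally, let $z$ be the first point of $\mathcal T$ on a path from $b$ to $a_i$. The weighted length of the path is at least $d(b,z)$, and \eqref{eq:hit} gives $d(a_i,b)\le2d(b,z)+\phi_i(b)$. This proves \eqref{eq:loss2}.
\end{proof}

\begin{Proposition}\label{prop:small}
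In case (b) of Theorem \ref{thm:main}, $\A(u,D)\ge|D|+\m$. Moreover, for every $\T$, each concentrated sequence satisfies $\liminf\area(v_n,D)\ge|D|+\m$.
\end{Proposition}
\begin{proof}
Let $\ell=\diam\T$ and fix $\eps\in(0,\frac12)$. Take compact subarcs of the open curves $C_{ij}$, of length greater than $r'_{ij}:=(1-\eps)r_{ij}$. Each $E_i$ is a Lipschitz domain. Choose a $C^1$ field $\xi_i$ which points strictly into $E_i$ along $\partial E_i$ and is the unit normal on those subarcs. Put $E_i':=({\rm id}+\tau\xi_i)(E_i)$ with $\tau>0$ small.

Let $v=v_n$ be as in \eqref{eq:vn}, and put $A_i:=\partial E_i'\cap\{v=\alpha_i\}$. For a suitable $\tau$, Fubini's theorem makes $\Hone(\partial E_i'\setminus A_i)$ as small as we wish along a subsequence. The normal segments of length $2\tau$ then give crossings of sizes $r'_{ij}$. Their ends lie in the sets $A_i$ and are distributed there with density at most $2$. The sets $A_i$ are kept fixed when $v$ is modified below.

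Since ${\rm id}+\tau\xi_i$ is close to the identity in $C^1$, the trace and Poincar\'e inequalities give a constant $C\ge1$, depending only on the $E_i$, such that
\begin{equation}\label{eq:trace}
\int_{\partial E_i'}|g|\,d\Hone\le C\,|Dg|(E_i')
\end{equation}
for every $g\in BV(E_i')$ whose trace vanishes on at least half of $\partial E_i'$.

\smallskip
{\it Step 1. If $\ell$ is small, we may assume that $v=\alpha_i$ on a compact connected set $G_i\subset\overline{E_i'}$ which contains at least half of $\partial E_i'$ and satisfies}
\begin{equation}\label{eq:dominant}
\Hone(A_i\setminus G_i)\le8C\ell.
\end{equation}
Let $h_0$ be the infimum of those $h\in(0,\bar h)$ for which $\Hone(E_1'\cap\{\chi\circ v=h\})\le4\ell$, and let $h_0=\bar h$ if there are none. By Lemma \ref{lem:tension}(ii), Lemma \ref{lem:move} applies with $\Lambda=4\ell$. If $h_0=\bar h$ we are done. Otherwise take such an $h$ close to $h_0$.

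The components of $\overline{E_1'}\cap\{\chi\circ v<h\}$ cover $A_1$, and their perimeters in $E_1'$ add up to at most $8\ell$. By \eqref{eq:trace}, those whose trace occupies at most half of $\partial E_1'$ together cover a length at most $8C\ell$. For small $\ell$ there is therefore exactly one other component. Let $G_1$ be its closure, and replace $(v,\alpha)$ by $(\Phi_h\circ v,\alpha(h))$. Repeat at the other two vertices. The diameter of the triangle remains at most $\ell$.

\smallskip
{\it Step 2. The basic inequality.} Compose $v$ with the projection onto $\T$, then with $\Phi^\eta$, and project again. Now $v$ is $\T$-valued and equals $\alpha_i$ near $A_i\cup G_i$. Take a polygonal disk $D'\subset D$ containing the sets $\overline{E_i'}$ and the strips $S_{ij}$. By mollification and interpolation we may assume that $v$ is piecewise affine on $D'$, still with $v=\alpha_i$ on $A_i\cup G_i$. These operations increase the integral defining $\Sing$, taken over $D'$, by arbitrarily little.

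Apply Lemma \ref{lem:tower} with $x_i\in G_i$. As $G_i$ is connected and the fibres of $\Pi$ are finite, $\tilde v=a_i$ on $G_i$. By (i), \eqref{eq:cross} and \eqref{eq:loss1},
\begin{equation}\label{eq:basic}
\Sing(v)\ge\NN(p)+\sum r_{ij}'\,d(a_i,a_j)+\sum_i\Big(\int_{E_i'}\rho(\tilde v)|\nabla v|-2\int_{A_i\setminus G_i}\phi_i(\tilde v)\,d\Hone\Big).
\end{equation}
Let $t=\sum t_i$ belong to the optimal hexagon for $\alpha$. By \eqref{eq:dual},
$$\NN(p)+\sum r_{ij}'\,d(a_i,a_j)-\m\ge\int_0^\pi I\,d\theta,\qquad I:=\frac12\sum r_{ij}'\,d_\theta(a_i,a_j)-\sum_it_i(p-\hat\alpha_i).$$
By Lemma \ref{lem:tower}(ii) and $|t_i|\le\omega_i$, we have $I\ge0$.

For a concentrated sequence we skip Step 1 and take $G_i=\overline{E_i'}$. Then \eqref{eq:basic} gives $\Sing(v)\ge\m$ with no restriction on $\T$. Together with \eqref{eq:AS}, this proves the second assertion.

\smallskip
{\it Step 3. Absorbing the last term in \eqref{eq:basic}.} Let $r_0=\min r'_{ij}$, and put
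$$\delta:=\frac12\sum r_{ij}'\big(d_\theta(a_i,a_j)-|\hat\alpha_i-\hat\alpha_j|\big),\qquad\Theta:=\{\theta\in(0,\pi):|t|>r_0/2\},\qquad\mathsf e:=\frac1{r_0}\int_{(0,\pi)\setminus\Theta}\delta\,d\theta.$$
By \eqref{eq:median} and Lemma \ref{lem:tower}(ii), we have $\delta\ge r_0|p-p_\T|$ and $I\ge\delta-t(p-p_\T)$. So $I\ge\delta/2$ outside $\Theta$, and
\begin{equation}\label{eq:slack}
\NN(p)+\sum r_{ij}'\,d(a_i,a_j)\ge\m+\tfrac12r_0\mathsf e .
\end{equation}
The set $\Theta$ is small. Indeed, by Parseval's identity and \eqref{eq:marea},
$$\frac{r_0^2}4|\Theta|\le\int_0^\pi t^2\,d\theta\le\int_{B/\pm}|H'|^2\le\m\le\F_\alpha(\hat\alpha_1)\le2\ell\sum r'_{ij}.$$
Since $r_{ij}/2\le r'_{ij}\le r_{ij}$, we can choose $\ell_0$, depending only on the $E_i$, so that for $\ell\le\ell_0$ Step 1 applies and
$$4C|\Theta|\le1,\qquad192\,C\ell\le r_0 .$$

Let $\Pi(b)=\alpha_i$. As $e(\theta)\le2\delta/r_0$, we have $\phi_i(b)\le\mathsf e+\frac12|\Theta|\,d(a_i,b)$. By \eqref{eq:loss2} and $|\Theta|\le1$,
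$$\phi_i(b)\le2\mathsf e+2|\Theta|\,d_\rho(a_i,b).$$
The Lipschitz function $d_\rho(a_i,\tilde v)$ vanishes on $G_i$, and its gradient is bounded by $\rho(\tilde v)|\nabla v|$. Hence \eqref{eq:trace} and \eqref{eq:dominant} give
$$2\int_{A_i\setminus G_i}\phi_i(\tilde v)\,d\Hone\le32\,C\ell\,\mathsf e+4C|\Theta|\int_{E_i'}\rho(\tilde v)|\nabla v|\le\tfrac16r_0\mathsf e+\int_{E_i'}\rho(\tilde v)|\nabla v|.$$
Inserting this and \eqref{eq:slack} in \eqref{eq:basic}, we obtain $\Sing(v)\ge\m$.
\end{proof}

Propositions \ref{prop:upper}, \ref{prop:radial} and \ref{prop:small} prove \eqref{eq:exact} and Theorem \ref{thm:conc}.

\section{Comparison with the functional $\G$}\label{sec:G}
For every $\Gamma\in X_\Lip$, the proof of \cite[Theorem 4.1]{BEPS} constructs a concentrated sequence with limit area at most $|D|+\G(\Gamma)$. Moreover $\min_X\G=\inf_{X_\Lip}\G$ by \cite[Corollary 5.8]{BEPS}. So Theorem \ref{thm:conc} gives $\m\le\min_X\G$, and \eqref{eq:main} is proved.

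\subsection{Equal lengths}
\begin{Proposition}[\textbf{The graph condition is automatic}]\label{prop:graph}
If all $r_{ij}$ equal $r$, then $\min_X\G=\m$ for every $\T$. A minimizer is the Lipschitz connection $\Gamma=Y(\{t=0\})$ given by the optimal hexagon.
\end{Proposition}
\begin{proof}
We have $|t|\le r$. Let $\Omega=\Omega_{ij}$, and let $K\subset\partial\Omega$ be the closed arc on which $t=r$. Rotate so that $K=\{e_\theta:\pi/2-\kappa\le\theta\le\pi/2\}$. Going clockwise from $K$, the open right half of $\partial B$ contains an arc $K^-$ where $t=-r$, and then an arc $K^+$ where $t=r$. Off these three arcs, $\partial_\nu t=0$ on the open half circle. Put $K_*^\pm:=\{e_{|\theta|}:e_\theta\in K^\pm,\ |\theta|<\pi/2\}$.

\smallskip
{\it Step 1. We claim that $\kappa<\pi/2$ and that $\Omega$ does not meet the segment $(0,1)$.}

Consider $g(z):=t(z)+t(\bar z)$ on the closed first quadrant of $\bar B$. This function is harmonic, is even across the real axis, and vanishes on the imaginary axis. It is positive on $K$ near $\ii$, so it is not identically zero. Also $g\ge0$ on $K$, and $g\le0$ on the arc $K_*^-$.

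On a component of $\{g>0\}$ the maximum is attained at a point $\zeta\in\partial B$. Neither $\zeta$ nor $\bar\zeta$ lies in $K^-$. By Hopf's lemma one of them lies in $K\cup K^+$. In the same way, every component of $\{g<0\}$ meets $K_*^-$.

Since $g$ vanishes to order at least three at $0$, a path in $\{g<0\}$ leads from $0$ to some $\zeta_-\in K_*^-$. As $\zeta_-\notin K$, we get $0\le\arg\zeta_-<\pi/2-\kappa$. In particular $\kappa<\pi/2$.

Suppose that $z_0\in\Omega\cap(0,1)$. A path in $\{g>0\}$ leads from $z_0$ to a maximum point $\zeta_+$ of its component. The two paths do not cross, so $\arg\zeta_+<\arg\zeta_-$. Hence $\zeta_+\in K_*^+$. If $K^-$ lay in the closed lower half-plane, all points of $K_*^+$ would have larger argument than those of $K_*^-$. Therefore $K^-$ meets the open upper half-plane, and $1\notin\bar\Omega$.

It follows that $t(z_1)=0$ for some $z_1\in(z_0,1)$. Then $g(z_1)=0$, and a path in $\{g<0\}$ leads from $z_1$ to some $\zeta_-'\in K_*^-$. It does not cross the path from $z_0$, so $\arg\zeta_-'<\arg\zeta_+<\arg\zeta_-$. Thus $\zeta_+$ belongs to the arc $K_*^-$, which contradicts $g(\zeta_+)>0$.

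\smallskip
{\it Step 2.} By Step 1 and its mirror image, $\Omega$ lies in the sector $0<\theta<\pi-\kappa$. Since $\alpha_j-\alpha_i=\int_Ke_\theta^\perp\,d\mu$, the inner unit normal $n$ of the side $\overline{\alpha_i\alpha_j}$ is an interior point of $K$. Hence $e_\theta\cdot n\ge c>0$ on $\bar\Omega\setminus\{0\}$.

By \eqref{eq:dY}, $\partial_\psi V_{ij}=\cosh s\,e_\theta^\perp$. So for each $t\in[0,r]$ the curve $V_{ij}(t,\cdot)$ is a Lipschitz graph over that side. For $t=0$, together with the injectivity of $Y$ on $B/\pm$, this shows that $\Gamma\in X_\Lip$. It also shows that the surface $(V_{ij},t)$ is the graph of a function on $[0,\ell_{ij}]\times[0,r]$. This function is continuous, is smooth in the interior, and has the boundary values required in the definition of $\G(\Gamma)$. By \eqref{eq:marea} the areas of the three graphs add up to $\m$. Therefore $\G(\Gamma)\le\m$.
\end{proof}

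\subsection{Strict inequalities}
\begin{Example}[$\m<\min_X\G$]
Let $\T$ be obtuse at $\alpha_1$. The part of $\T$ which does not lie over the side $\overline{\alpha_1\alpha_2}$ has area $a>0$. For $\Gamma\in X_\Lip$ the three subgraphs cover $\T$, so $\int\varphi_{23}+\int\varphi_{31}\ge a$. A competitor $f$ in the $ij$-th problem vanishes on the lateral sides, and hence $\int\varphi_{ij}\le(1+\ell_{ij}/r_{ij})\int|\nabla f|$. By Jensen's inequality its graph has area at least $\big((r_{ij}\ell_{ij})^2+(\int|\nabla f|)^2\big)^{1/2}$. Thus
$$\min_X\G\ge r_{23}\ell_{23}+r_{31}\ell_{31}+c,$$
where $c>0$ is independent of $r_{12}$ and is uniform for $r_{23},r_{31}$ in a compact subset of $(0,\infty)$. On the other hand,
$$\m\le\F_\alpha(\hat\alpha_3)=r_{23}\ell_{23}+r_{31}\ell_{31}+r_{12}(\ell_{23}+\ell_{31}).$$
Let the $C_{ij}$ be the segments from $Q$ to three fixed points of $\partial D$. If $Q$ is close enough to the endpoint of $C_{12}$, then $\m<\min_X\G$, and \eqref{eq:BEPS} is strict.
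\end{Example}

\begin{Example}[$\A(u,D)<|D|+\m$]
This is the boundary effect of \cite{AD,Sc}. Fix any $\T$ and take segments to three fixed points as above. Now let $Q$ tend to an interior point of the arc $\partial E_1\cap\partial D$. The lengths $r_{ij}$ have positive limits. By \eqref{eq:marea} we always have $\m>\sum r_{ij}\ell_{ij}$. By continuity, the difference stays above a positive constant.

Prolong $E_2$ and $E_3$ by two adjacent thin strips along the shortest segment from $Q$ to $\partial D$. The resulting map $\tilde u$ jumps along three disjoint curves. Linear interpolation across them gives $\A(\tilde u,D)\le|D|+|D\tilde u|(D)$. Letting the strips shrink and using lower semicontinuity, we get
$$\A(u,D)\le|D|+\sum r_{ij}\ell_{ij}+{\rm dist}(Q,\partial D)\sum\ell_{ij}.$$
This is smaller than $|D|+\m$ when $Q$ is close enough to $\partial D$.
\end{Example}

Proposition \ref{prop:graph} and these two examples complete the proof of Theorem \ref{thm:main}.

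\end{document}
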